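\documentclass{amsart}

\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{bm}
\usepackage{mathtools}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\RM}{\mathrm{RM}}
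\newcommand{\rk}{\mathrm{rk}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dist}{\mathrm{d}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Span}[2]{\mathbf{Span}_{#1}\left\{#2\right\}}
\newcommand{\mydef}{\coloneqq}
\newcommand{\bfa}{{\bm a}}
\newcommand{\bfn}{{\bm n}}
\newcommand{\bfv}{{\bm v}}
\newcommand{\bfw}{{\bm w}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Rank Reed--Muller codes over non-abelian extensions]{The Alon--F\"uredi theorem and rank Reed--Muller codes over non-abelian Galois extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Augot, Couvreur, Lavauzelle and Neri proved a rank analogue of the Alon--F\"uredi theorem for extensions $\LL/\K$ with abelian Galois group $G$. We remove the hypothesis on $G$: for every finite Galois extension, we bound the rank of an element of $\LL[G]$ in terms of its leading monomial. For all solvable groups, this gives the same inequality as in the abelian case.

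We then show that the bound is attained for every tower of extensions whose groups are cyclic groups or classical Weyl groups, symmetric groups included. This yields rank Reed--Muller codes of known minimum distance, and we decode them up to half this distance. For solvable groups and for classical Weyl groups we also determine all their generalised rank weights, which is new already in the abelian case.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context.}
The codes of Delsarte \cite{De78} and Gabidulin \cite{Ga85} rest on one inequality. If $\LL/\K$ is cyclic with group $\langle\theta\rangle$, then the kernel of a nonzero map $a_0+a_1\theta+\dots+a_r\theta^r$ has dimension at most $r$; see \cite{ALR} for arbitrary fields. In \cite{ACLN}, Augot, Couvreur, Lavauzelle and Neri set up a theory of rank-metric codes in the skew group algebra $\LL[G]\cong\End_\K(\LL)$ of any Galois extension. Their main theorem is a multivariate form of this inequality, modelled on the Alon--F\"uredi theorem \cite{AF}. Suppose that $G=\langle\theta_1\rangle\times\dots\times\langle\theta_m\rangle$, with factors of orders $\nu_1\geq\dots\geq\nu_m$. Then every nonzero polynomial $P$ in the $\theta_i$ satisfies
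\begin{equation}\label{eq:ACLN}
 \rk(P)\geq(\nu_j-e)\prod_{i<j}\nu_i
 \qquad\text{if}\quad \deg P\leq\sum_{i>j}(\nu_i-1)+e,\quad 0\leq e<\nu_j .
\end{equation}
The polynomials of bounded degree form the rank Reed--Muller codes, whose minimum distance is given by \eqref{eq:ACLN}.

Couvreur and Pratihar \cite{CP} have since decoded these codes up to half their minimum distance. Sum-rank versions were constructed by Berardini and Caruso \cite{BC} and, most recently, by Neri and Zampella \cite{NZ}, who also found the minimum distance of the codes spanned by any lower set of monomials. All these results concern abelian groups. Their proofs view the codewords as polynomials in commuting automorphisms. For general groups, the estimates we know of are uncertainty principles, which depend on the support of $P$ rather than on a degree \cite{Me,BWZ}.

\subsection{Overview.}
We prove an Alon--F\"uredi theorem with no hypothesis on the group. Cut $\LL/\K$ into Galois steps, and embed the group of the $i$-th step in a group $W_i$ which is either cyclic or a classical Weyl group. This is always possible, since symmetric groups are allowed. Monomials are then indexed by tuples $(w_1,\dots,w_m)$, and their degree is the sum of the word lengths $\ell(w_i)$. Theorem~\ref{thm:AF} states that an element $P$ with leading index $(w_1,\dots,w_m)$ satisfies
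\[
 \rk(P)\geq[\LL:\K]\prod_{i=1}^m
 \frac{|\{u\in W_i\mid \ell(uw_i)=\ell(u)+\ell(w_i)\}|}{|W_i|}.
\]
In particular, \eqref{eq:ACLN} holds for every solvable group and every polycyclic sequence of generators (Corollary~\ref{cor:solvable}).

When the group of each step is the whole of $W_i$, we construct monomials for which the bound is attained at every index. We obtain the exact minimum distance of all codes spanned by lower sets (Theorem~\ref{thm:distance}). This contains the distance formula of \cite{ACLN} and the rank-metric case of that of \cite{NZ}. It also covers the splitting field of a polynomial with group $\mathfrak S_n$, where the degree counts inversions and divided difference operators give words of minimum rank. For other groups we only have the lower bound in general, although it is exact for infinitely many codes with alternating Galois group (Example~\ref{ex:Sn}).

We also strengthen the conclusion of \eqref{eq:ACLN}. For solvable groups we bound the common kernel of $k$ independent polynomials, and show that our codes have the weight hierarchy of affine cartesian codes (Theorem~\ref{thm:hierarchy}). To our knowledge, these weights had not been determined even for the codes of \cite{ACLN}. Theorem~\ref{thm:Weyl} gives the weight hierarchy for classical Weyl groups. Finally, Theorem~\ref{thm:decoding} extends the decoding radius of \cite{CP} to all our codes over Galois extensions.

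The lower bounds are footprint arguments in the sense of \cite{GH}, as in \cite{ACLN}. Two things replace the monomial order used there. Between steps, we keep track of dimensions of ideals instead of sets of monomials. Inside a Weyl group, we use an order suggested by Dehornoy's ordering of braids \cite{Deh}. We also rely on the divided differences of \cite{BGG,Dem}, on a combinatorial theorem of Beelen and Datta \cite{BD}, and on the majority voting of Feng and Rao \cite{FR}, which was brought to the rank metric in \cite{CP}. The Coxeter codes of \cite{CB,BGX} are a different generalisation of Reed--Muller codes: they are binary codes in the Hamming metric, spanned by indicator functions of cosets.

\subsection{Organisation.}
Section~\ref{sec:prelim} defines the monomials attached to a tower of fields. Section~\ref{sec:models} establishes the two properties of cyclic groups and Weyl groups that we need. The Alon--F\"uredi theorem is proved in Section~\ref{sec:AF}. Section~\ref{sec:RM} deals with the parameters and the decoding of the codes.

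\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\LL/\K$ be a field extension of degree $N$. The ring $\End_\K(\LL)$ is a left $\LL$-vector space of dimension $N$, and $\rk(P)$ is the rank of $P$ over $\K$. If the extension is Galois with group $G$, then $G$ is a basis of this space, and we write $\LL[G]=\End_\K(\LL)$. For $\D\subseteq\End_\K(\LL)$, put
\[
 \wt(\D)\mydef N-\dim_\K\bigcap_{P\in\D}\ker P .
\]
The left ideal $I$ generated by $\D$ consists of all the maps that vanish on this common kernel. Hence
\begin{equation}\label{eq:ideal}
 \dim_\LL I=\wt(\D).
\end{equation}
A \emph{code} $\C$ is an $\LL$-subspace of $\End_\K(\LL)$. Its $k$-th \emph{generalised rank weight} $\dist_k(\C)$ is the least value of $\wt(\D)$ over the $\LL$-subspaces $\D\subseteq\C$ of dimension $k$; see \cite{JP,BFG}. The minimum distance is $\dist(\C)=\dist_1(\C)$.

\subsection{Towers and monomials}
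A \emph{tower} is a chain of fields $\K=\F_0\subset\F_1\subset\dots\subset\F_m=\LL$ in which each step $\F_i/\F_{i-1}$ is Galois. We denote its group by $Q_i$ and its degree by $n_i$, and we set $\calQ\mydef Q_1\times\dots\times Q_m$. Every subnormal series of a Galois group gives a tower, possibly with $m=1$. We need $\LL/\K$ itself to be Galois only where we say so.

\begin{definition}
A \emph{lift} of $q\in Q_i$ is an additive bijection $\hat q:\LL\to\LL$ which is \emph{$q$-semilinear}, that is, $\hat q(\lambda x)=q(\lambda)\hat q(x)$ for all $\lambda\in\F_i$ and $x\in\LL$. Once lifts are chosen, the \emph{monomial} of index $\bfw\in\calQ$ is
\[
 M_\bfw\mydef\hat w_m\circ\dots\circ\hat w_1\in\End_\K(\LL).
\]
\end{definition}

Lifts exist: apply $q$ to the coordinates in an $\F_i$-basis of $\LL$. If $\LL/\K$ is Galois, one may also take automorphisms of $\LL$, and the monomials are then the elements of $G$.

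\begin{example}\label{ex:polycyclic}
Let $G$ be solvable. Choose a series $G=G_0\triangleright G_1\triangleright\dots\triangleright G_m=1$ with cyclic factors, and elements $\theta_i\in G_{i-1}$ generating $G_{i-1}/G_i$. These form a \emph{polycyclic sequence}. With $\F_i=\LL^{G_i}$ and the powers of $\theta_i$ as lifts, the monomials are the $\theta_m^{a_m}\cdots\theta_1^{a_1}$ with $0\leq a_i<n_i$. The setting of \cite{ACLN} is the case $G=\langle\theta_1\rangle\times\dots\times\langle\theta_m\rangle$.
\end{example}

For $q\in Q_1$, let $\calE_q$ be the space of all $q$-semilinear additive maps $\LL\to\LL$. Then $\calE_q=\End_{\F_1}(\LL)\,\hat q$, and $\hat u\,\calE_q=\calE_{uq}$ for $u\in Q_1$.

\begin{lemma}\label{lem:basis}
We have $\End_\K(\LL)=\bigoplus_{q\in Q_1}\calE_q$, and the monomials form an $\LL$-basis of $\End_\K(\LL)$.
\end{lemma}

\begin{proof}
Suppose that $\sum_qP_q=0$ with $P_q\in\calE_q$, and fix $x\in\LL$. Then $\sum_qq(\lambda)P_q(x)=0$ for all $\lambda\in\F_1$, so each $P_q(x)$ vanishes by independence of characters. The sum is thus direct, and each of its $n_1$ terms has $\LL$-dimension $N/n_1$. The second claim follows by induction on $m$.
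\end{proof}

\subsection{Upper sets in a box}\label{ss:box}
Let $\bfn=(n_1,\dots,n_m)$, and order $\Delta\mydef\prod_i\{0,\dots,n_i-1\}$ componentwise. We write $\Delta_{\leq r}$ for the set of points with coordinate sum at most $r$, and $\up\B$ for the upper set generated by $\B\subseteq\Delta$. Let $\nu_1\geq\dots\geq\nu_m$ be the $n_i$ in decreasing order. Listing the coordinates of $\bfa\in\Delta$ in that order, put $\val(\bfa)\mydef\sum_ia_i\nu_1\cdots\nu_{i-1}$. This is an increasing bijection from $\Delta$ to $\{0,\dots,N-1\}$. For $1\leq k\leq|\Delta_{\leq r}|$, define
\[
 d_k(r,\bfn)\mydef N-\big(\text{the $k$-th largest value of $\val$ on }\Delta_{\leq r}\big).
\]
If $r=\sum_{i>j}(\nu_i-1)+e$ with $0\leq e<\nu_j$, then $d_1(r,\bfn)=(\nu_j-e)\prod_{i<j}\nu_i$, as in \eqref{eq:ACLN}. The $d_k(r,\bfn)$ are the generalised Hamming weights of affine cartesian codes \cite{BD}, found earlier for Reed--Muller codes in \cite{HP}.

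\begin{theorem}[{\cite[Theorem 3.9 and Lemma 4.2]{BD}}]\label{thm:BD}
The least value of $|\up\B|$ over the $k$-element subsets $\B\subseteq\Delta_{\leq r}$ is $d_k(r,\bfn)$.
\end{theorem}

The sets $\Lambda_t\mydef\{\bfa\mid\val(\bfa)\geq N-t\}$, for $0\leq t\leq N$, are nested upper sets with $|\Lambda_t|=t$. By definition,
\begin{equation}\label{eq:lex}
 |\Lambda_t\cap\Delta_{\leq r}|\geq k\iff t\geq d_k(r,\bfn).
\end{equation}
Applying Theorem~\ref{thm:BD} to $\B=U\cap\Delta_{\leq r}$, we get, for every upper set $U$ of size $t$ and every $r$,
\begin{equation}\label{eq:extremal}
 |U\cap\Delta_{\leq r}|\leq|\Lambda_t\cap\Delta_{\leq r}| .
\end{equation}

\section{Cyclic groups and classical Weyl groups}\label{sec:models}

\begin{definition}
A \emph{model} is a finite group $W$ with a generating set $S$ of one of the following kinds:
\begin{enumerate}[(i)]
\item $W$ is cyclic and $S=\{\theta\}$;
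\item $W$ is a \emph{classical} Weyl group, meaning that its irreducible components have type $A$, $B$ or $D$, and $S$ is the set of simple reflections.
\end{enumerate}
The \emph{length} $\ell(w)$ is the least number of factors needed to write $w$ as a product of elements of $S$. We write $v\leq w$ if $v$ is the product of a subword of a shortest word for $w$. We also set
\[
 \up w\mydef\{uw\mid u\in W,\ \ell(uw)=\ell(u)+\ell(w)\},\qquad \delta(w)\mydef|\up w|/|W| .
\]
\end{definition}

In a cyclic group of order $n$ we have, for $0\leq a<n$, $\ell(\theta^a)=a$, $\up\theta^a=\{\theta^a,\dots,\theta^{n-1}\}$ and $\delta(\theta^a)=1-a/n$. In a Weyl group, $\leq$ is the Bruhat order and $\up w$ is an upper interval of the left weak order \cite{BB}. In $\mathfrak S_n$, the length counts the inversions, that is, the pairs $i<j$ with $w(i)>w(j)$. The set $\up w$ consists of the permutations which have all the inversions of $w$.

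\subsection{A substitute for monomial orders}

\begin{proposition}\label{prop:order}
Every model has a total order $\prec$ such that
\[
 v\prec w\ \text{ and }\ \ell(uw)=\ell(u)+\ell(w)\quad\Longrightarrow\quad uv\prec uw .
\]
\end{proposition}

\begin{proof}
A cyclic group is ordered by length. Let $W$ be a classical Weyl group. We first construct, by induction on $|S|$, a total order $\lhd$ such that for all $s\in S$,
\begin{equation}\label{eq:star}
 v\lhd w,\quad\ell(sv)>\ell(v),\quad\ell(sw)>\ell(w)\quad\Longrightarrow\quad sv\lhd sw .
\end{equation}

There is nothing to do if $S$ is empty. Otherwise, realise one irreducible component as a group of permutations or signed permutations of vectors $e_1,\dots,e_n$ in the standard way, and let the other components act trivially. The stabiliser of $e_1$ is a standard parabolic subgroup $W_J$, again classical. Let $X$ be the set of shortest representatives of $W/W_J$. The element of $X$ sending $e_1$ to $e_i$ has length $i-1$. The one sending $e_1$ to $-e_i$ has length $2n-i$ in type $B$ and $2n-i-1$ in type $D$. These lengths are distinct, except for the pair corresponding to $\pm e_n$ in type $D$. Order $X$ by length, breaking this tie arbitrarily.

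We use two standard facts \cite[\S2.1]{GP}. Each element of $W$ is uniquely $xz$ with $x\in X$ and $z\in W_J$, and $\ell(xz)=\ell(x)+\ell(z)$. For $s\in S$ and $x\in X$, either $sx\in X$, or $sx=xs'$ with $s'\in J$. Let $\lhd$ be the lexicographic order on the pairs $(x,z)$, where $W_J$ is ordered by induction. Let $v=xz$ and $w=x'z'$ satisfy the hypotheses of \eqref{eq:star}.

Suppose that $x=x'$, so that $z\lhd z'$. If $sx\in X$, then clearly $sv\lhd sw$. Otherwise $sv=x(s'z)$ and $sw=x(s'z')$, where $s'$ lengthens both $z$ and $z'$, and the induction hypothesis applies.

Suppose now that $x\lhd x'$. Let $y,y'\in X$ represent the distinct cosets $sxW_J$ and $sx'W_J$. Since $s$ lengthens $v$, either $y=x$ or $\ell(y)=\ell(x)+1$, and likewise for $y'$. If $y\lhd y'$ fails, we therefore have
\[
 x\lhd x'\unlhd y'\lhd y,
\]
and all these elements have length $\ell(x)$ or $\ell(x)+1$. At most three elements of $X$ have these two lengths, so $x'=y'$, and $x'$ has the same length as $x$ or $y$. Now $s$ fixes $x'W_J$ and exchanges $xW_J$ with $yW_J$. Hence $s$ fixes one of the vectors $\pm e_n$ and moves the other, which is absurd. This proves \eqref{eq:star}.

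Finally, let $\prec$ compare lengths first and break ties with $\lhd$. Let $v\prec w$ and $\ell(uw)=\ell(u)+\ell(w)$. Then $\ell(uv)\leq\ell(u)+\ell(v)\leq\ell(uw)$. If one inequality is strict, we are done. If not, then $v\lhd w$, and we can apply \eqref{eq:star} successively to the letters of a shortest word for $u$, from right to left. This gives $uv\lhd uw$, hence $uv\prec uw$.
\end{proof}

\begin{remark}\label{rem:Artin}
Property \eqref{eq:star} also follows from any left-invariant order on the Artin group of $W$, by lifting shortest words. In type $A$ one may thus use Dehornoy's order \cite{Deh}.
\end{remark}

\subsection{Operators with prescribed kernel}

\begin{proposition}\label{prop:operators}
Let $\F/\E$ be a Galois extension whose group is a model $W$. There are an $\E$-basis $(b_v)_{v\in W}$ of $\F$ and elements $D_w\in\Span{\F}{v\mid v\leq w}$, for $w\in W$, such that
\[
 \ker D_w=\Span{\E}{b_v\mid v\notin\up w}.
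\]
For a model of kind {\rm(i)}, any basis can be used.
\end{proposition}

\begin{proof}
In case (i), linear algebra gives a nonzero polynomial in $\theta$ of degree at most $a$ which vanishes on the first $a$ basis vectors. Its kernel has dimension at most $a$, by \eqref{eq:ACLN} with $m=1$.

In case (ii), we specialise the divided differences. Let $\Omega$ be the root lattice, with simple roots $\alpha_s$. Let $R$ be the ring obtained from the symmetric algebra of $\Omega$ over $\Z$ by inverting all the roots. In the skew group ring $R[W]$, set $\partial_s\mydef\alpha_s^{-1}(1-s)$. By \cite{BGG,Dem}, the product $\partial_w$ of the $\partial_s$ along a shortest word for $w$ depends only on $w$, and
\begin{equation}\label{eq:nil}
 \partial_u\partial_w=\begin{cases}\partial_{uw}&\text{if }\ell(uw)=\ell(u)+\ell(w),\\0&\text{otherwise.}\end{cases}
\end{equation}
These identities between operators on rational functions hold in $R[W]$, by independence of characters. Expanding the product shows that $\partial_w$ involves only elements $v\leq w$, and that the coefficient of $w$ is a unit of $R$.

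Let $z$ generate a normal basis of $\F/\E$, and let $\eta:\Omega\to\Z$ be the linear form equal to $1$ on every simple root. The additive map
\[
 \varphi:\Omega\to\F,\qquad\varphi(x)\mydef\sum_{g\in W}\eta(g^{-1}x)\,g(z)
\]
is $W$-equivariant. The coefficient of $z$ in $\varphi(\alpha_s)$ is $1$, and every root is conjugate to a simple one, so $\varphi$ vanishes on no root. It therefore extends to a ring homomorphism $R[W]\to\F[W]$. Let $D_w$ be the image of $\partial_w$. It is nonzero and has the required support, and the $D_w$ satisfy \eqref{eq:nil}.

Let $w_0$ be the longest element. Choose $b\in\F$ with $D_{w_0}(b)\neq0$, and put $b_v\mydef D_{v^{-1}w_0}(b)$, so that $b_1\neq0$. Since $\ell(xw_0)=\ell(w_0)-\ell(x)$ for all $x$, relation \eqref{eq:nil} gives
\begin{equation}\label{eq:action}
 D_w(b_v)=\begin{cases}b_{vw^{-1}}&\text{if }v\in\up w,\\0&\text{otherwise.}\end{cases}
\end{equation}
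Suppose that $\sum_vc_vb_v=0$ is a nontrivial relation over $\E$, and take $w$ of maximal length with $c_w\neq0$. Applying $D_w$ yields $c_wb_1=0$, a contradiction. So the $b_v$ form a basis, and \eqref{eq:action} gives the kernel of $D_w$.
\end{proof}

\section{The Alon--F\"uredi theorem for arbitrary Galois groups}\label{sec:AF}

\subsection{Definition}
Fix a tower and any choice of lifts. For each $i$, fix an embedding of $Q_i$ in a model $W_i$, ordered as in Proposition~\ref{prop:order}. For instance, $Q_i$ may act on the roots of a separable polynomial with splitting field $\F_i$ over $\F_{i-1}$. We order $\calQ$ lexicographically, comparing $w_1$ first, and denote this order by $\prec$ too. For $\bfw\in\calQ$, put
\[
 |\bfw|\mydef\sum_i\ell(w_i),\qquad\delta(\bfw)\mydef\prod_i\delta(w_i).
\]

\begin{definition}
Let $P=\sum_\bfw c_\bfw M_\bfw$ be nonzero. Its \emph{leading index} is the largest $\bfw$ with $c_\bfw\neq0$. Its \emph{degree} is the largest $|\bfw|$ with $c_\bfw\neq0$.
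\end{definition}

\subsection{Ideals of leading coefficients}
Let $I$ be a left ideal of $\End_\K(\LL)$ and $\sqsubset$ a total order on $Q_1$. For $w\in Q_1$, the set
\[
 I_w^{\sqsubset}\mydef\Big\{A\in\End_{\F_1}(\LL)\ \Big|\ A\hat w\in I+\sum_{v\sqsubset w}\calE_v\Big\}
\]
is a left ideal of $\End_{\F_1}(\LL)$.

\begin{lemma}\label{lem:ideals}
\begin{enumerate}[(i)]
\item We have $\dim_\LL I=\sum_{w\in Q_1}\dim_\LL I_w^{\sqsubset}$.
\item Let $\sqsubset'$ be a second total order on $Q_1$, and let $u,w\in Q_1$. If $uv\sqsubset'uw$ for all $v\sqsubset w$, then $\dim_\LL I_{uw}^{\sqsubset'}\geq\dim_\LL I_w^{\sqsubset}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basis}, the spaces $I\cap\bigoplus_{v\sqsubseteq w}\calE_v$ filter $I$, with successive quotients isomorphic to the $I_w^{\sqsubset}$. This gives (i). For (ii), let $P\in I\cap\bigoplus_{v\sqsubseteq w}\calE_v$ have component $A\hat w$ in $\calE_w$. Then $\hat uP\in I$ has component $\hat uA\hat w$ in $\calE_{uw}$, and its other components lie in spaces $\calE_q$ with $q\sqsubset'uw$. Hence $A\mapsto\hat uA\hat w\,(\widehat{uw})^{-1}$ is an injective $\K$-linear map from $I_w^{\sqsubset}$ to $I_{uw}^{\sqsubset'}$. We conclude by dividing the $\K$-dimensions by $N$.
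\end{proof}

\begin{lemma}\label{lem:coset}
Let $Q$ be a subgroup of a model $W$, and let $w\in Q$. There are a subset $U\subseteq Q$ with $|U|\geq|Q|\,\delta(w)$ and a total order $\prec'$ on $Q$ such that $uv\prec'uw$ for all $u\in U$ and all $v\in Q$ with $v\prec w$.
\end{lemma}

\begin{proof}
The set $V\mydef\{x\in W\mid\ell(xw)=\ell(x)+\ell(w)\}$ has $|W|\,\delta(w)$ elements, so some coset $x_0Q$ contains at least $|Q|\,\delta(w)$ of them. Take $U\mydef\{u\in Q\mid x_0u\in V\}$, and let $q\prec'q'$ mean $x_0q\prec x_0q'$. The claim follows from Proposition~\ref{prop:order}.
\end{proof}

\subsection{The rank bound}
We now come to the main theorem.

\begin{theorem}[Alon--F\"uredi theorem for towers]\label{thm:AF}
For every tower, every choice of lifts and every choice of embeddings $Q_i\subseteq W_i$ in models, a nonzero $P\in\End_\K(\LL)$ with leading index $\bfw$ satisfies
\[
 \rk(P)\geq N\,\delta(\bfw).
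\]
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Write $P=\sum_{q\preceq w_1}A_q\hat q$ with $A_q\in\End_{\F_1}(\LL)$. In the tower $\F_1\subset\dots\subset\F_m$, the element $A_{w_1}$ has leading index $(w_2,\dots,w_m)$. Its rank over $\F_1$ is therefore at least $\rho\mydef(N/n_1)\prod_{i\geq2}\delta(w_i)$.

Let $I$ be the left ideal generated by $P$. The left ideal $I_{w_1}^{\prec}$ contains $A_{w_1}$, so it has $\LL$-dimension at least $\rho$, by \eqref{eq:ideal} for $\LL/\F_1$. Let $U$ and $\prec'$ be given by Lemma~\ref{lem:coset} for $w_1\in Q_1$. By \eqref{eq:ideal} and Lemma~\ref{lem:ideals},
\[
 \rk(P)=\dim_\LL I\geq\sum_{u\in U}\dim_\LL I_{uw_1}^{\prec'}\geq n_1\,\delta(w_1)\,\rho=N\,\delta(\bfw).\qedhere
\]
\end{proof}

A \emph{cyclic tower} is one in which every $Q_i=W_i=\langle\theta_i\rangle$ is a model of kind (i). We then identify $\calQ$ with the box $\Delta$ by taking exponents.

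\begin{corollary}\label{cor:solvable}
In a cyclic tower, every nonzero $P$ of degree at most $r$ satisfies $\rk(P)\geq d_1(r,\bfn)$. In particular, \eqref{eq:ACLN} holds for every polycyclic sequence of every solvable Galois group, with $\nu_1\geq\dots\geq\nu_m$ the orders of the cyclic factors.
\end{corollary}

\begin{proof}
The leading index $\bfa$ lies in $\Delta_{\leq r}$, and $N\delta(\bfa)=\prod_i(n_i-a_i)=|\up\{\bfa\}|$. Apply Theorem~\ref{thm:BD} with $k=1$.
\end{proof}

\begin{corollary}\label{cor:all}
In any tower, every nonzero $P$ satisfies $\rk(P)\geq N/2^{\deg P}$. In particular, let $\LL$ be the splitting field of any separable polynomial over $\K$, and number its roots. A nonzero $\LL$-linear combination of automorphisms, each having at most $r$ inversions on the roots, has rank at least $N/2^r$.
\end{corollary}

\begin{proof}
It suffices to show that $\delta(w)\geq2^{-\ell(w)}$ in a model $W$. We use Meshulam's covering argument \cite{Me}. Take any Galois extension $\F/\E$ with group $W$, such as $\Q(x_g\mid g\in W)$ over its field of invariants. The operator $D_w$ of Proposition~\ref{prop:operators} has rank $|\up w|$, and its support $T\subseteq W$ has at most $2^{\ell(w)}$ elements. Cover $W$ by translates $u_1T,\dots,u_tT$, none contained in the union of the previous ones. Then $t\geq|W|/|T|$, and the $u_iD_w$ are linearly independent over $\F$. By \eqref{eq:ideal}, $|\up w|\geq t$.
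\end{proof}

\section{Reed--Muller codes over towers}\label{sec:RM}

\subsection{Definition}

\begin{definition}
For $\A\subseteq\calQ$, let $\C_\A\mydef\Span{\LL}{M_\bfw\mid\bfw\in\A}$. The \emph{Reed--Muller code} $\RM(r)$ is the code $\C_\A$ for $\A=\{\bfw\mid|\bfw|\leq r\}$.
\end{definition}

The code $\C_\A$ has dimension $|\A|$. For $\A\neq\varnothing$, Theorem~\ref{thm:AF} gives
\begin{equation}\label{eq:designed}
 \dist(\C_\A)\geq d^*(\A)\mydef\min_{\bfw\in\A}N\,\delta(\bfw).
\end{equation}

To obtain equality we choose the lifts. Call the tower \emph{full} if $Q_i=W_i$ for all $i$. In that case, write $\bfv\leq\bfw$ if $v_i\leq w_i$ for all $i$, and call $\A$ a \emph{lower set} if it is closed downwards for this order. The index set of $\RM(r)$ is an example. Put $\up\bfw\mydef\up w_1\times\dots\times\up w_m$ and $\up\B\mydef\bigcup_{\bfw\in\B}\up\bfw$. Then $N\delta(\bfw)=|\up\bfw|$, and for cyclic towers the notation agrees with Section~\ref{ss:box}.

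For each step of a full tower, take the basis $(b^{(i)}_v)_{v\in Q_i}$ of Proposition~\ref{prop:operators}. The products $\beta=b^{(i+1)}_{v_{i+1}}\cdots b^{(m)}_{v_m}$ form an $\F_i$-basis of $\LL$. For $i=0$ we denote them by $b_\bfv$.

\begin{definition}
The \emph{adapted lift} of $q\in Q_i$ is the map $\sum_\beta\lambda_\beta\beta\mapsto\sum_\beta q(\lambda_\beta)\beta$, where $\lambda_\beta\in\F_i$.
\end{definition}

\begin{remark}\label{rem:abelian}
If $m=1$, the adapted lift of $q$ is $q$. If $G=\langle\theta_1\rangle\times\dots\times\langle\theta_m\rangle$, we may take for $(b^{(i)}_v)_v$ a $\K$-basis of the field fixed by all the $\theta_j$ with $j\neq i$. The adapted lifts are then the powers of the $\theta_i$, and $\RM(r)$ is the code of \cite{ACLN}. In general, adapted lifts need not be automorphisms of $\LL$.
\end{remark}

\subsection{Parameters of the codes}

\begin{lemma}\label{lem:extremal}
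Consider a full tower with adapted lifts and a lower set $\A$. For every $\B\subseteq\A$, the code $\C_\A$ has a subspace $\D$ of dimension $|\B|$ with $\wt(\D)=|\up\B|$.
\end{lemma}

\begin{proof}
We first construct, for each $\bfw$, an element $P_\bfw\in\Span{\LL}{M_\bfv\mid\bfv\leq\bfw}$ such that
\begin{equation}\label{eq:kernel}
 \ker P_\bfw=\Span{\K}{b_\bfv\mid\bfv\notin\up\bfw}.
\end{equation}
For $m=0$, take the identity. Otherwise, let $P'\in\End_{\F_1}(\LL)$ be given by induction for $\bfw'=(w_2,\dots,w_m)$, and let $(\beta_{\bfv'})$ be the product basis of $\LL/\F_1$. Let $D_{w_1}=\sum_{q\leq w_1}c_qq$, with $c_q\in\F_1$, be as in Proposition~\ref{prop:operators}. Since $P'$ is $\F_1$-linear, the map
\[
 P_\bfw\mydef P'\circ\sum_{q\leq w_1}c_q\hat q=\sum_{q\leq w_1}c_qP'\hat q
\]
involves only monomials $M_\bfv$ with $\bfv\leq\bfw$. For $\lambda_{\bfv'}\in\F_1$, it sends $\sum\lambda_{\bfv'}\beta_{\bfv'}$ to $P'\big(\sum D_{w_1}(\lambda_{\bfv'})\beta_{\bfv'}\big)$. This vanishes if and only if $D_{w_1}(\lambda_{\bfv'})=0$ for all $\bfv'\in\up\bfw'$, which proves \eqref{eq:kernel}.

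The $P_\bfw$ with $\bfw\in\B$ lie in $\C_\A$, and their common kernel has codimension $|\up\B|$. It remains to see that they are independent. Given a nontrivial relation $\sum c_\bfv P_\bfv=0$, take $\bfw$ with $c_\bfw\neq0$ and $|\bfw|$ minimal. Evaluating at $b_\bfw$ gives $c_\bfw P_\bfw(b_\bfw)=0$, contrary to \eqref{eq:kernel}.
\end{proof}

\begin{theorem}\label{thm:distance}
For a full tower with adapted lifts and a nonempty lower set $\A$,
\[
 \dist(\C_\A)=\min_{\bfw\in\A}\ \prod_{i=1}^m|\up w_i| .
\]
\end{theorem}

\begin{proof}
Combine \eqref{eq:designed} with Lemma~\ref{lem:extremal} for $|\B|=1$.
\end{proof}

The next theorem applies to every solvable extension. By Remark~\ref{rem:abelian}, it gives in particular the weight hierarchy of the codes of \cite{ACLN}.

\begin{theorem}\label{thm:hierarchy}
For a cyclic tower with arbitrary lifts and $1\leq k\leq|\Delta_{\leq r}|$, we have
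\[
 \dist_k(\RM(r))\geq d_k(r,\bfn).
\]
For adapted lifts, equality holds for all $r$ and $k$.
\end{theorem}

\begin{proof}
\emph{Lower bound.} We show by induction on $m$ that every left ideal $I$ of $\LL$-dimension $t$ satisfies
\begin{equation}\label{eq:claim}
 \dim_\LL(I\cap\RM(r))\leq|\Lambda_t\cap\Delta_{\leq r}|\qquad\text{for all }r\in\Z .
\end{equation}
This is clear for $m=0$. For $m\geq1$, we mark with a prime the objects attached to the tower $\F_1\subset\dots\subset\F_m$. For $0\leq a<n_1$, put $I_a\mydef I^{\prec}_{\theta_1^a}$ and $t_a\mydef\dim_\LL I_a$. Lemma~\ref{lem:ideals}, with $u=\theta_1$ and both orders equal to $\prec$, gives $\sum_at_a=t$ and $t_0\leq t_1\leq\dots\leq t_{n_1-1}$. Hence
\[
 U\mydef\bigcup_a\,\{a\}\times\Lambda'_{t_a}
\]
is an upper set of $\Delta$ of size $t$.

Filter $I\cap\RM(r)$ by the largest first coordinate $a$ that occurs in an index. The $a$-th quotient embeds in $I_a\cap\RM'(r-a)$. By induction,
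\[
 \dim_\LL(I\cap\RM(r))\leq\sum_a|\Lambda'_{t_a}\cap\Delta'_{\leq r-a}|=|U\cap\Delta_{\leq r}|,
\]
and \eqref{eq:extremal} yields \eqref{eq:claim}. Now let $\D\subseteq\RM(r)$ have dimension $k$, and let $I$ be the left ideal it generates. Then $t=\wt(\D)$, and \eqref{eq:claim} and \eqref{eq:lex} give $t\geq d_k(r,\bfn)$.

\noindent\emph{Upper bound.} Apply Lemma~\ref{lem:extremal} to a set $\B$ attaining the minimum in Theorem~\ref{thm:BD}.
\end{proof}

\begin{theorem}\label{thm:Weyl}
Let $\Gal(\LL/\K)=W$ be a classical Weyl group, and let $\A\subseteq W$ be a lower set for the Bruhat order. For $1\leq k\leq|\A|$, the $\LL$-span $\C_\A$ of $\A$ in $\LL[W]$ satisfies
\[
 \dist_k(\C_\A)=\min\{\,|\up\B|\mid\B\subseteq\A,\ |\B|=k\,\}.
\]
\end{theorem}

\begin{proof}
We use the tower with one step. The upper bound is Lemma~\ref{lem:extremal}. Conversely, the leading indices of the nonzero elements of a $k$-dimensional subspace $\D\subseteq\C_\A$ form a $k$-element set $\B\subseteq\A$. The left ideal $I$ generated by $\D$ has $I_w^\prec\neq0$ for all $w\in\B$. By Proposition~\ref{prop:order} and Lemma~\ref{lem:ideals}, the same holds for all $w\in\up\B$. Hence $\wt(\D)=\dim_\LL I\geq|\up\B|$.
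\end{proof}

For many solvable groups, the elements of $G$ already give the exact minimum distance. The hypothesis below holds for every composition series of a $p$-group, and for a suitable composition series of any nilpotent group.

\begin{proposition}
With the monomials of Example~\ref{ex:polycyclic}, if $n_1\geq\dots\geq n_m$, then $\dist(\RM(r))=d_1(r,\bfn)$ for $0\leq r\leq\sum_i(n_i-1)$.
\end{proposition}

\begin{proof}
Write $r=\sum_{i>j}(n_i-1)+e$ with $0\leq e<n_j$. The trace $T=\sum_{h\in G_j}h$ maps $\LL$ onto $\F_j$ and commutes with $\theta_j$. By Proposition~\ref{prop:operators}, there is $D=\sum_{a\leq e}c_a\theta_j^a$, with $c_a\in\F_j$, whose restriction to $\F_j$ has rank $n_j-e$ over $\F_{j-1}$. Then $DT=\sum_ac_aT\theta_j^a$ has degree at most $r$ and rank $(n_j-e)n_1\cdots n_{j-1}$. Corollary~\ref{cor:solvable} gives the reverse inequality.
\end{proof}

Some hypothesis is needed here. If $G=\langle\theta\rangle$ has order $6$ and $(\theta_1,\theta_2)=(\theta,\theta^2)$, then $\bfn=(2,3)$ and $d_1(1,\bfn)=3$, whereas $\RM(1)$ is a Gabidulin code of distance $4$.

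\begin{example}\label{ex:Sn}
Let $G=\mathfrak S_n$, with $m=1$ and $s_i=(i\ \,i{+}1)$. The code $\RM(r)$ is spanned by the permutations with at most $r$ inversions. If $2r\leq n$, it contains the sum of the elements of $\langle s_1,s_3,\dots,s_{2r-1}\rangle$, a trace map of rank $n!/2^r$. By Corollary~\ref{cor:all}, this is the minimum distance. The other orders are covered by Theorem~\ref{thm:distance}. For the splitting field of $x^5-x-1$ over $\Q$, with group $\mathfrak S_5$, one finds:
\[
\begin{array}{c|ccccccccccc}
 r&0&1&2&3&4&5&6&7&8&9&10\\\hline
 \dim_\LL\RM(r)&1&5&14&29&49&71&91&106&115&119&120\\
 \dist(\RM(r))&120&60&30&20&10&9&5&4&3&2&1
\end{array}
\]

Now let $G=\mathfrak A_n\subset\mathfrak S_n$, so that the tower is not full. Let $r$ be even, with $2r+2\leq n$. The even elements of $\langle s_1,s_3,\dots,s_{2r+1}\rangle$ form a group of order $2^r$, and each has at most $r$ inversions. Their sum and Corollary~\ref{cor:all} show that $\dist(\RM(r))=|\mathfrak A_n|/2^r$.
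\end{example}

\subsection{Decoding}
Here $\LL/\K$ is Galois with group $G$, while the tower, the lifts and the models are arbitrary. For $P=\sum_ga_gg$, let
\[
 \Gamma_G(P)\mydef\big(g(a_{g^{-1}h})\big)_{g,h\in G}
\]
be the transpose of the Dickson matrix of $P$. Its row $g$ lists the coefficients of $gP$. Hence $\Gamma_G$ is a ring homomorphism, and $\Gamma_G(P)$ has rank $\rk(P)$ by \eqref{eq:ideal}; see also \cite[\S4]{ACLN}.

\begin{lemma}\label{lem:triangular}
For each $\bfw\in\calQ$, there are an integer $t$ with $N\delta(\bfw)\leq t\leq N$, matrices $X\in\LL^{t\times N}$ and $Y\in\LL^{N\times t}$, and elements $\sigma_1,\dots,\sigma_t\in G$ with the following property. Whenever $P=cM_\bfw+\sum_{\bfv\prec\bfw}c_\bfv M_\bfv$, the matrix $X\,\Gamma_G(P)\,Y$ is lower triangular with diagonal $(\sigma_1(c),\dots,\sigma_t(c))$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $H=\Gal(\LL/\F_1)$, and let $\gamma_q\in G$ extend $q\in Q_1$. Then $\calE_q$ is spanned by $H\gamma_q$, and $\hat w_1=C\gamma_{w_1}$ with $C\in\LL[H]$ invertible. Write $P=\sum_{q\preceq w_1}A_q\hat q$. Take $U=\{u_1,u_2,\dots\}$ and $\prec'$ from Lemma~\ref{lem:coset}, numbered so that $u_1w_1\prec'u_2w_1\prec'\cdots$.

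Let $\Gamma_{ab}$ be the block of $\Gamma_G(P)$ with rows $\gamma_{u_a}h$ and columns $\gamma_{u_b}h'\gamma_{w_1}$, for $h,h'\in H$. If $\Gamma_{ab}\neq0$, then $v\mydef u_a^{-1}u_bw_1\preceq w_1$. Thus $u_bw_1=u_av\preceq'u_aw_1$, that is, $b\leq a$. Moreover,
\[
 \Gamma_{aa}=\gamma_{u_a}\big(\Gamma_H(A_{w_1})\,\Gamma_H(C)\big),
\]
where automorphisms act entrywise. Let $X'$, $Y'$ and $\sigma'_j$ be given by induction for $(w_2,\dots,w_m)$. Multiply the $a$-th block row on the left by $\gamma_{u_a}(X')$, and the $a$-th block column on the right by $\gamma_{u_a}(\Gamma_H(C)^{-1}Y')$. These operations do not depend on $P$. The result is lower triangular of the required size, with diagonal entries $\gamma_{u_a}\sigma'_j(c)$.
\end{proof}

The next lemma is the voting argument of \cite{FR}, which we recall for completeness.

\begin{lemma}\label{lem:vote}
Let $Z$ be a $t\times t$ matrix of rank less than $t/2$. From its entries strictly above the diagonal, one can compute by linear algebra a set $J\subseteq\{1,\dots,t\}$ and values $(z_a)_{a\in J}$ such that $z_a=Z_{aa}$ for more than half of the $a\in J$.
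\end{lemma}

\begin{proof}
Let $Z[i,j]$ be the submatrix with rows $\leq i$ and columns $\geq j$, and let $\rho(i,j)$ be its rank. Call $(i,j)$ a \emph{pivot} if
\[
 \rho(i,j)-\rho(i-1,j)-\rho(i,j+1)+\rho(i-1,j+1)=1 .
\]
The difference $\rho(i,j)-\rho(i-1,j)\in\{0,1\}$ is non-increasing in $j$, so the displayed expression is always $0$ or $1$. Summing it shows that the number of pivots is the rank of $Z$.

Write $Z[a,a]=\left(\begin{smallmatrix}y&B\\Z_{aa}&x\end{smallmatrix}\right)$, where $B$, $x$ and $y$ are known. Put $a$ in $J$ if $y$ lies in the column space of $B$ and $x=\xi B$ for some $\xi$, and then set $z_a\mydef\xi y$. If $a\notin J$, there is a pivot $(i,a)$ with $i<a$ or a pivot $(a,j)$ with $j>a$. If $a\in J$ and $z_a\neq Z_{aa}$, then $(a,a)$ is a pivot. With $p$ pivots strictly above the diagonal and $f$ wrong values, we get $p+f<t/2$ and $|J|\geq t-2p>2f$.
\end{proof}

\begin{theorem}\label{thm:decoding}
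Given $P+E$ with $P\in\C_\A$ and $2\,\rk(E)<d^*(\A)$, one can recover $P$ with $N^{O(1)}$ operations in $\LL$ and applications of elements of $G$. In particular, the codes of Theorem~\ref{thm:distance} over Galois extensions can be decoded up to half their minimum distance.
\end{theorem}

\begin{proof}
We find the coefficients of $P$ in decreasing order of their indices $\bfw\in\A$. After subtracting the terms already found, we may assume that $P=cM_\bfw+\sum_{\bfv\prec\bfw}c_\bfv M_\bfv$. Compute $X$, $Y$ and the $\sigma_a$ as in Lemma~\ref{lem:triangular}. The matrix $Z\mydef X\Gamma_G(E)Y$ has rank less than $t/2$. It agrees strictly above the diagonal with the known matrix $Z'\mydef X\Gamma_G(P+E)Y$, and $Z'_{aa}=Z_{aa}+\sigma_a(c)$. By Lemma~\ref{lem:vote}, $c$ is the majority value of $\sigma_a^{-1}(Z'_{aa}-z_a)$ over $a\in J$. There are at most $N$ rounds, each consisting of linear algebra on matrices of size at most $N$.
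\end{proof}

\section{Conclusion and open problems}

The rank Alon--F\"uredi theorem extends to every finite Galois group, and it is sharp for towers of cyclic groups and classical Weyl groups. We leave two questions open.

First, the proof of Proposition~\ref{prop:operators} works for all Weyl groups, but that of Proposition~\ref{prop:order} does not cover the types $E_6$, $E_7$, $E_8$ and $F_4$. An order satisfying \eqref{eq:star} on these groups would extend our results to them.

Second, when $Q_i$ is a proper subgroup of its model, the bound depends on the embedding and need not be attained. It would be interesting to find a notion of degree with an exact distance formula for the simple groups of Lie type.

\begin{thebibliography}{99}

\bibitem{AF} N.~Alon and Z.~F\"uredi. Covering the cube by affine hyperplanes. \emph{European J. Combin.}, 14:79--83, 1993.

\bibitem{ACLN} D.~Augot, A.~Couvreur, J.~Lavauzelle, and A.~Neri. Rank-metric codes over arbitrary Galois extensions and rank analogues of Reed--Muller codes. \emph{SIAM J. Appl. Algebra Geom.}, 5:165--199, 2021. arXiv:2006.14489.

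\bibitem{ALR} D.~Augot, P.~Loidreau, and G.~Robert. Generalized Gabidulin codes over fields of any characteristic. \emph{Des. Codes Cryptogr.}, 86:1807--1848, 2018.

\bibitem{BGX} A.~Barg, Q.~R. Gashi, and T.~Xu. Minimum distance and decoding of Coxeter codes. arXiv:2607.10774, 2026.

\bibitem{BD} P.~Beelen and M.~Datta. Generalized Hamming weights of affine Cartesian codes. \emph{Finite Fields Appl.}, 51:130--145, 2018. Numbering as in arXiv:1706.02114.

\bibitem{BC} E.~Berardini and X.~Caruso. Reed--Muller codes in the sum-rank metric. \emph{J. Algebra Appl.}, 2025.

\bibitem{BFG} G.~Berhuy, J.~Fasel, and O.~Garotta. Rank weights for arbitrary finite field extensions. arXiv:1902.00733, 2019.

\bibitem{BGG} I.~N. Bernstein, I.~M. Gelfand, and S.~I. Gelfand. Schubert cells and cohomology of the spaces $G/P$. \emph{Russian Math. Surveys}, 28(3):1--26, 1973.

\bibitem{BB} A.~Bj\"orner and F.~Brenti. \emph{Combinatorics of Coxeter Groups}. Springer, 2005.

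\bibitem{BWZ} M.~Borello, W.~Willems, and G.~Zini. On ideals in group algebras: an uncertainty principle and the Schur product. \emph{Forum Math.}, 34, 2022.

\bibitem{CB} N.~J. Coble and A.~Barg. Coxeter codes: extending the Reed--Muller family. arXiv:2502.14746, 2025.

\bibitem{CP} A.~Couvreur and R.~Pratihar. Decoding rank metric Reed--Muller codes. arXiv:2501.04766, 2025.

\bibitem{Deh} P.~Dehornoy. Braid groups and left distributive operations. \emph{Trans. Amer. Math. Soc.}, 345:115--150, 1994.

\bibitem{De78} P.~Delsarte. Bilinear forms over a finite field, with applications to coding theory. \emph{J. Combin. Theory Ser. A}, 25:226--241, 1978.

\bibitem{Dem} M.~Demazure. Invariants sym\'etriques entiers des groupes de Weyl et torsion. \emph{Invent. Math.}, 21:287--301, 1973.

\bibitem{FR} G.-L. Feng and T.~R.~N. Rao. Decoding algebraic-geometric codes up to the designed minimum distance. \emph{IEEE Trans. Inform. Theory}, 39:37--45, 1993.

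\bibitem{Ga85} E.~M. Gabidulin. Theory of codes with maximum rank distance. \emph{Problemy Peredachi Informatsii}, 21(1):3--16, 1985.

\bibitem{GP} M.~Geck and G.~Pfeiffer. \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}. Oxford University Press, 2000.

\bibitem{GH} O.~Geil and T.~H{\o}holdt. Footprints or generalized Bezout's theorem. \emph{IEEE Trans. Inform. Theory}, 46:635--641, 2000.

\bibitem{HP} P.~Heijnen and R.~Pellikaan. Generalized Hamming weights of $q$-ary Reed--Muller codes. \emph{IEEE Trans. Inform. Theory}, 44:181--196, 1998.

\bibitem{JP} R.~Jurrius and R.~Pellikaan. On defining generalized rank weights. arXiv:1506.02865, 2015.

\bibitem{Me} R.~Meshulam. An uncertainty inequality for groups of order $pq$. \emph{European J. Combin.}, 13:401--407, 1992.

\bibitem{NZ} A.~Neri and G.~Zampella. Sum-rank analogues of Reed--Muller codes over Abelian Galois extensions. arXiv:2610.31358, 2026.

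\end{thebibliography}

\end{document}
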